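\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,longtable,array}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\mi}{\mu_\infty}
\newcommand{\sm}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries A determinantal proof of the PI classification of double extension regular algebras of type (14641)\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
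\end{center}

\vspace{1em}
\noindent\textbf{Abstract}\quad
G\'omez and Venegas recently found all PI algebras in the twenty-six Zhang--Zhang families of double extensions. We give a short proof of their classification. The mixed relations of such an algebra define a $2\times2$ matrix over a rational function field in one variable. We show that a single rational function invariant under this matrix reduces the PI property to the question whether one scalar is a root of unity. The classification can then be read from one $2\times2$ determinant per family.
\medskip

\noindent\textbf{Keywords}\quad Double Ore extension $\cdot$ Artin--Schelter regular algebra $\cdot$ Polynomial identity $\cdot$ M\"obius transformation

\medskip

\noindent\textbf{Mathematics Subject Classification}\quad Primary 16R20 $\cdot$ 16S36 $\cdot$ Secondary 16S38 $\cdot$ 16E65

\section{Introduction}

The double Ore extension of Zhang and Zhang \cite{ZZ08} adjoins two variables to a ring at once. Applying it to quantum and Jordan planes, they obtained twenty-six families $\mathbb A,\dots,\mathbb Z$ of Artin--Schelter regular algebras of dimension four \cite[Section 4]{ZZ09}, and asked which of these algebras satisfy a polynomial identity. They had settled the case of $\mathbb R$ in \cite[Corollary 4.8]{ZZ08}.

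Rubiano computed the centers of several families \cite{Rub-center} and decided the question for $\mathbb K$ and $\mathbb O$ \cite{Rub-ozone}. G\'omez and Venegas, who had earlier treated $\mathbb G$ and $\mathbb K$, gave the full answer in \cite[Theorem 1.1]{GV}. Their proof, the only one we know, combines several methods. For fourteen families they find bases in which the mixed relations are monomial, and prove a criterion for four types of such relations. For four families they use a twisting theorem and construct central elements on both planes. For three they use normal elements of degree two or three, partly computed in \cite{ZZ09}, and for $\mathbb R$ they quote \cite{ZZ08}. Here we replace these methods by one criterion.

The base field $\kk$ is algebraically closed of characteristic zero, and $\mi$ denotes its group of roots of unity. We fix $i$ with $i^2=-1$ and, in a family with a parameter $f$, an element $s$ with $s^2=f$.

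\begin{theorem}[G\'omez--Venegas]\label{thm:main}
The PI members of the families $\mathbb A,\dots,\mathbb Z$ are exactly those described in Table~\ref{tab:main}.
\end{theorem}

\begin{longtable}{|c|c|c|}
\caption{The classification. Every family except $\mathbb N$ also has a twist parameter $h\in\kk^\times$.}\label{tab:main}\\
\hline
Family & Admissible parameters & PI members\\\hline
\endfirsthead
\hline
Family & Admissible parameters & PI members\\\hline
\endhead
$\mathbb A$, $\mathbb H$, $\mathbb X$, $\mathbb Y$ & all & none\\
$\mathbb B$ & $p^2=-1$ & $h\in\mi$\\
$\mathbb C$ & $p^2+p+1=0$ & $3h^2\in\mi$\\
$\mathbb D$ & $p\ne0$ & $p\ne\pm1$ and $p,h\in\mi$\\
$\mathbb E$, $\mathbb F$ & $p^2=-1$ & $2h^2\in\mi$\\
$\mathbb G$ & $p\ne0,\pm1$, $f\ne0$ & $p,h\in\mi$\\
$\mathbb I$, $\mathbb J$ & $q^2=-1$ & $2h^2\in\mi$\\
$\mathbb K$, $\mathbb L$ & $q\ne0$, $f\ne0$ & $q,f,h\in\mi$\\
$\mathbb M$, $\mathbb O$, $\mathbb P$ & $f\ne1$ & $f\ne0$ and $h(1+s),h(1-s)\in\mi$\\
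$\mathbb N$ & $f^2\ne g^2$ & $f+g,f-g\in\mi$\\
$\mathbb Q$, $\mathbb R$, $\mathbb V$ & all & $h\in\mi$\\
$\mathbb S$, $\mathbb T$, $\mathbb U$ & all & $2h\in\mi$\\
$\mathbb W$ & $f\ne-1$ & $f\ne0$ and $h(s+i),h(s-i)\in\mi$\\
$\mathbb Z$ & $f\ne0,-1$ & $h(s+i),h(s-i)\in\mi$\\
\hline
\end{longtable}

Put $t=x_1^{-1}x_2$, where $x_1,x_2,y_1,y_2$ are the usual generators. Moving $t$ past $y_1,y_2$ produces a $2\times2$ matrix $M$ over $\kk(t)$. Our main tool is Theorem~\ref{thm:crit}: the numerator and denominator of one central element $F(t)$ act on the $y$-plane by the same constant matrix, and the algebra is PI exactly when the determinant of that matrix is a root of unity. In most families the eigenvalues of $M$ are M\"obius functions of $t$, and then a suitable $F$ exists as soon as they generate a finite group (Corollary~\ref{cor:split}). So there is no need to search for monomial bases or normal elements, or to twist. What remains of the case analysis is commutative algebra with the determinants in Table~\ref{tab:det}.

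The members that are never PI are removed in Section~\ref{sec:never}, and the criterion is proved in Section~\ref{sec:crit}. It is applied to seventeen families in Section~\ref{sec:split} and to $\mathbb C,\mathbb D,\mathbb G,\mathbb Q,\mathbb V$ in Section~\ref{sec:five}. We do not reprove the results of \cite{GV} on PI degrees and primitivity.

Several ingredients come from \cite{GV}, although no result of that paper is assumed. The matrix $M$ and the equation $F(M)=F(t)I$ appear in its Section~5 for $\mathbb D,\mathbb G,\mathbb Q,\mathbb V$, and our functions $F$ for those four families are, up to normalization, the ones found there. Our function for $\mathbb C$ is an $x$-plane analogue of a central element in its Section~11. Lemma~\ref{lem:conj} and Section~\ref{sec:never} follow the ideas of its Lemma~2.4 and Section~3. The principle that finiteness over the center is governed by the finite order of a geometric automorphism goes back to Artin, Tate and Van den Bergh \cite{ATV}; for versions concerning bimodules of rank two see \cite{Rains,Ryder}. The new steps are Theorem~\ref{thm:crit} and Corollary~\ref{cor:split}.

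\section{Preliminaries}\label{sec:prelim}

\subsection{The families}

Let $B$ be an algebra on the list. Its generators $x_1,x_2$ and $y_1,y_2$ generate two subalgebras $A_x$ and $A_y$, called the planes. One of them is the Jordan plane in $\mathbb A$ and $\mathbb H$. In the other twenty-four families
\[
x_2x_1=q\,x_1x_2,\qquad y_2y_1=p\,y_1y_2\qquad(p,q\in\kk^\times).
\]
Four mixed relations express each product $y_kx_j$ as a linear combination of $x_1y_1,x_2y_1,x_1y_2,x_2y_2$. Their coefficient matrix is $h$ times the matrix in \cite[Section 4]{ZZ09}; in $\mathbb N$ we put $h=1$.

We use three published results.
\begin{enumerate}
\item[(a)] $B$ is a noetherian domain with basis $x_1^ax_2^by_1^cy_2^d$ \cite[Theorem 0.1 and Definition 1.3]{ZZ09}. We write $Q(B)$ for its division ring of fractions.
\item[(b)] The division ring of fractions of a PI domain is finite-dimensional over its center (Posner's theorem, \cite[Theorem 13.6.5]{MR}).
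\item[(c)] A ring that is a finitely generated right module over a commutative subring is PI \cite[Corollary 13.1.13]{MR}.
\end{enumerate}

For the rest of this subsection and the next, $B$ is not in $\mathbb A$ or $\mathbb H$. Let $t=x_1^{-1}x_2\in Q(B)$, so that $tx_1=qx_1t$, and let $y$ be the column with entries $y_1,y_2$. The mixed relations take the form
\begin{equation}\label{eq:N}
y\,x_j=x_1N_j(t)\,y\qquad(j=1,2).
\end{equation}
Explicitly, if $y_kx_j=(\alpha x_1+\beta x_2)y_1+(\gamma x_1+\delta x_2)y_2$, then row $k$ of $N_j$ is $(\alpha+\beta t,\ \gamma+\delta t)$. With a new commuting variable $T$, put
\[
\Delta=\det(TN_1-N_2)\in\kk[t,T].
\]
For example, the relations of $\mathbb R$ with $h=1$ are
\begin{align*}
y_1x_1&=(x_1+x_2)y_1+x_1y_2, & y_1x_2&=x_1y_2,\\
y_2x_1&=x_2y_1, & y_2x_2&=-x_2y_1+(x_2-x_1)y_2,
\end{align*}
and they give
\[
\Delta=\det\begin{pmatrix}(1+t)T&T-1\\ t(T+1)&1-t\end{pmatrix}=-(T+t)(tT-1).
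\]

Table~\ref{tab:det} lists the defining matrices and their determinants. We adopt two conventions of \cite{GV}. In $\mathbb G$ the generator $x_2$ of \cite{ZZ09} is replaced by $x_2+(p-1)^{-1}x_1$. In $\mathbb Z$ the relations are taken from the matrix in \cite{ZZ09}, since the expanded relations there contain a misprint.

{\small\renewcommand{\arraystretch}{1.65}
\begin{longtable}{|c|c|c|c|c|}
\caption{The relations and the polynomial $\Delta$ for $h=1$. For general $h$, multiply $N_1,N_2$ by $h$ and $\Delta$ by $h^2$. The symbol $\prod_\pm$ denotes the product of the two factors given by the upper and by the lower signs.}\label{tab:det}\\
\hline
 & $(q,p)$ & $N_1$ & $N_2$ & $\Delta$\\\hline
\endfirsthead
\hline
 & $(q,p)$ & $N_1$ & $N_2$ & $\Delta$\\\hline
\endhead
$\mathbb B$ & $(p,p)$ & $\sm{0}{t}{-t}{0}$ & $\sm{0}{1}{1}{0}$ & $(tT-1)(tT+1)$\\
$\mathbb C$ & $(p,p)$ & $\sm{p^2t-1}{1-pt}{-p-2p^2t}{p-pt}$ & $\sm{t-p}{1-pt}{p^2t-p}{1-t}$ & $-3(t^2T^2+pT+p^2t)$\\
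$\mathbb D$ & $(-1,p)$ & $\sm{-p}{0}{0}{p}$ & $\sm{-p^2t}{1}{1}{t}$ & $-p(T-pt)(pT-t)-1$\\
$\mathbb E$ & $(-1,p)$ & $\sm{0}{t+1}{t-1}{0}$ & $\sm{0}{1-t}{1+t}{0}$ & $-\prod_\pm\bigl((t\pm1)T-(1\mp t)\bigr)$\\
$\mathbb F$ & $(-1,p)$ & $\sm{-1-pt}{1-t}{pt-p}{p+t}$ & $\sm{t-p}{1+t}{-p-pt}{1-pt}$ & $-2p(T-t)(tT+1)$\\
$\mathbb G$ & $(1,p)$ & $\sm{p}{0}{0}{p}$ & $\sm{p^2t}{1}{f}{t}$ & $p(T-pt)(pT-t)-f$\\
$\mathbb I$ & $(q,-1)$ & $\sm{-q-qt}{1-qt}{1+qt}{q-qt}$ & $\sm{1+t}{1-qt}{-1-qt}{1-t}$ & $-2(tT-1)(tT+1)$\\
$\mathbb J$ & $(q,-1)$ & $\sm{t}{t}{t}{-t}$ & $\sm{-1}{1}{1}{1}$ & $-2(tT-i)(tT+i)$\\
$\mathbb K$ & $(q,-1)$ & $\sm{1}{0}{0}{1}$ & $\sm{0}{t}{ft}{0}$ & $(T-st)(T+st)$\\
$\mathbb L$ & $(q,-1)$ & $\sm{0}{f}{f}{0}$ & $\sm{0}{t}{t}{0}$ & $-(fT-t)^2$\\
$\mathbb M$ & $(-1,-1)$ & $\sm{t}{1}{1}{-t}$ & $\sm{f}{-t}{-t}{-f}$ & $-\prod_\pm\bigl((t\mp i)T-(f\pm it)\bigr)$\\
$\mathbb N$ & $(-1,-1)$ & $\sm{-gt}{ft}{ft}{-gt}$ & $\sm{g}{f}{f}{g}$ & $-\prod_\pm\bigl((f\mp g)tT-(f\pm g)\bigr)$\\
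$\mathbb O$ & $(-1,-1)$ & $\sm{1}{ft}{ft}{-1}$ & $\sm{-t}{1}{1}{t}$ & $-\prod_\pm\bigl((ft\mp i)T-(1\pm it)\bigr)$\\
$\mathbb P$ & $(-1,-1)$ & $\sm{0}{1+ft}{1-ft}{0}$ & $\sm{0}{t+1}{t-1}{0}$ & $-\prod_\pm\bigl((1\pm ft)T-(t\pm1)\bigr)$\\
$\mathbb Q$ & $(-1,-1)$ & $\sm{0}{1}{-1}{0}$ & $\sm{t+1}{1}{1}{t-1}$ & $T^2+t^2-2$\\
$\mathbb R$ & $(-1,-1)$ & $\sm{1+t}{1}{t}{0}$ & $\sm{0}{1}{-t}{t-1}$ & $-(T+t)(tT-1)$\\
$\mathbb S$ & $(-1,-1)$ & $\sm{t-1}{t+1}{t+1}{t-1}$ & $\sm{1-t}{1+t}{1+t}{1-t}$ & $-4(T-t)(tT-1)$\\
$\mathbb T$ & $(-1,-1)$ & $\sm{t-1}{t+1}{t+1}{1-t}$ & $\sm{1-t}{1+t}{1+t}{t-1}$ & $-2\prod_\pm\bigl((t\pm i)T-(1\pm it)\bigr)$\\
$\mathbb U$ & $(-1,-1)$ & $\sm{t-1}{t+1}{t+1}{t-1}$ & $\sm{1+t}{1-t}{1-t}{1+t}$ & $-4(T+t)(tT-1)$\\
$\mathbb V$ & $(1,-1)$ & $\sm{t}{1}{t-1}{0}$ & $\sm{t}{0}{0}{t}$ & $t^2(1-T)+T^2(1-t)$\\
$\mathbb W$ & $(1,-1)$ & $\sm{ft}{1}{1}{ft}$ & $\sm{1}{-t}{-t}{1}$ & $\prod_\pm\bigl((ft\pm1)T-(1\mp t)\bigr)$\\
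$\mathbb X$ & $(1,-1)$ & $\sm{0}{1}{1}{0}$ & $\sm{0}{t+1}{t+1}{0}$ & $-(T-t-1)^2$\\
$\mathbb Y$ & $(1,-1)$ & $\sm{1}{0}{0}{1}$ & $\sm{f-t}{1}{1}{f-t}$ & $\prod_\pm\bigl(T+t-f\mp1\bigr)$\\
$\mathbb Z$ & $(-1,1)$ & $\sm{1}{t}{ft}{-1}$ & $\sm{t}{1}{f}{-t}$ & $-\prod_\pm\bigl((1\pm ist)T-(t\pm is)\bigr)$\\
\hline
\end{longtable}
}

\subsection{The matrix \texorpdfstring{$M$}{M}}

In every row $\det N_1\ne0$. Put $M=N_1^{-1}N_2$. This matrix does not depend on $h$, and its eigenvalues are the roots of $\Delta$ as a polynomial in $T$. From \eqref{eq:N} we get $yx_1^{-1}=N_1^{-1}x_1^{-1}y$, hence $yt=My$.

By (a), and by clearing a common left denominator, $y_1$ and $y_2$ are left linearly independent over $Q(A_x)$. So we may compare coefficients of $y$. If $0\ne b\in\kk[t]$, then $yb(t)=b(M)y$, and $b(M)$ is invertible: a row $\xi$ over $\kk(t)$ with $\xi b(M)=0$ satisfies $(\xi y)b(t)=0$, so $\xi=0$. Therefore
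\begin{equation}\label{eq:M}
y\,F(t)=F(M)\,y\qquad\text{for all }F\in\kk(t).
\end{equation}
Expanding the two sides of $y\,tx_1=q\,yx_1t$ also gives
\begin{equation}\label{eq:sym}
M(qt)\,N_1(t)=q\,N_1(t)\,M(t).
\end{equation}

\section{Members that are never PI}\label{sec:never}

\begin{lemma}\label{lem:conj}
Let $B$ be PI and $z\in Q(B)\setminus\kk$. The automorphisms of the field $\kk(z)$ induced by inner automorphisms of $Q(B)$ form a finite group.
\end{lemma}

\begin{proof}
By (b), $z$ is algebraic over the center $Z$ of $Q(B)$. Such an automorphism is determined by the image of $z$, which is a root in the field $Z(z)$ of the minimal polynomial of $z$ over $Z$.
\end{proof}

\begin{corollary}\label{cor:nec}
Let $B$ be PI. Then $B$ is not in $\mathbb A$ or $\mathbb H$, and $p,q\in\mi$. Moreover, the eigenvalues of $M$ that are M\"obius functions of $t$ generate a finite group under composition.
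\end{corollary}

\begin{proof}
We have $x_1^{-1}tx_1=qt$ in a quantum plane, and $x_1^{-1}tx_1=t+1$ in the Jordan plane $x_2x_1=x_1x_2+x_1^2$. So the first two claims follow from Lemma~\ref{lem:conj}, applied to $t$ and to $y_1^{-1}y_2$. If $\xi\ne0$ is a row over $\kk(t)$ with $\xi M=\varphi(t)\xi$, then $w=\xi y$ is nonzero and $wtw^{-1}=\varphi(t)$. Now apply the lemma to $t$ again.
\end{proof}

\begin{proposition}\label{prop:never}
There is no PI algebra in $\mathbb X$ or $\mathbb Y$, in $\mathbb D$ with $p=\pm1$, or in $\mathbb M,\mathbb O,\mathbb P,\mathbb W$ with $f=0$.
\end{proposition}

\begin{proof}
By Table~\ref{tab:det}, the eigenvalues of $M$ in these cases are
\[
\begin{array}{c|c|c|c|c|c|c}
\mathbb X&\mathbb Y&\mathbb D&\mathbb O&\mathbb P&\mathbb W&\mathbb M\\\hline
t+1&f\pm1-t&pt\pm i&\pm i-t&t\pm1&\pm1-t&(\mp i-t^{-1})^{-1}
\end{array}
\]
The first is a translation. In the other cases the two eigenvalues differ by a nonzero constant, if we use the coordinate $t^{-1}$ for $\mathbb M$. So the group they generate always contains a nontrivial translation, and Corollary~\ref{cor:nec} applies.
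\end{proof}

From now on $B$ is one of the algebras in Table~\ref{tab:det} and $p,q\in\mi$. We write $n$ for the order of $q$.

\section{The invariant criterion}\label{sec:crit}

\subsection{Invariants}

\begin{definition}
An \emph{invariant} of $B$ is a nonconstant $F\in\kk(t^n)$ with $F(M)=F(t)I$. Write $F=a/b$ with $a,b\in\kk[t^n]$ coprime, and let $m=\max(\deg a,\deg b)$, the degrees being taken in $t$. The \emph{multiplier} of $F$ is the leading coefficient $c\in\kk^\times$ of the rational function
\[
(\det N_1)^m\,\frac{\det b(M)}{b(t)^2}.
\]
\end{definition}

Here the leading coefficient of a quotient of polynomials is the quotient of their leading coefficients. We shall use twice the following consequence of coprimality:
\begin{equation}\label{eq:coprime}
\text{if $a',b'\in\kk[t]$ have degree at most $m$ and $ba'=ab'$, then $(a',b')\in\kk\,(a,b)$.}
\end{equation}

\begin{theorem}\label{thm:crit}
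Suppose that $B$ has an invariant with multiplier $c$. Then $B$ is PI if and only if $c\in\mi$.
\end{theorem}

\begin{proof}
The component of degree $m$ of $A_x$ consists of the elements $x_1^me(t)$, where $e$ is a polynomial of degree at most $m$. Put $u=x_1^ma(t)$ and $v=x_1^mb(t)$. Since $a,b\in\kk[t^n]$ and $n$ divides $m$, these are coprime binary forms of positive degree in $x_1^n,x_2^n$. In particular they are central in $A_x$.

\emph{The matrix $C$.} Let $\Pi=N_1(q^{m-1}t)\cdots N_1(qt)N_1(t)$. By \eqref{eq:N} and \eqref{eq:M},
\[
y\,u=x_1^m\,\Pi\,a(M)\,y,\qquad y\,v=x_1^m\,\Pi\,b(M)\,y .
\]
The mixed relations preserve the degree in $x_1,x_2$, so the entries of $\Pi a(M)$ and $\Pi b(M)$ are polynomials of degree at most $m$. The equation $F(M)=F(t)I$ says that $b(t)\,\Pi a(M)=a(t)\,\Pi b(M)$. Applying \eqref{eq:coprime} to each entry gives a constant matrix $C$ with $\Pi a(M)=a(t)C$ and $\Pi b(M)=b(t)C$. Thus
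\begin{equation}\label{eq:C}
y\,u=u\,Cy,\qquad y\,v=v\,Cy .
\end{equation}
Taking determinants in $\Pi b(M)=b(t)C$ and comparing leading coefficients shows that $\det C$ is $c$ times a power of $q$.

\emph{$C^2$ is scalar.} In $\mathbb N$ with $f=0$, the matrices $N_1,N_2$ are scalar, and so is $C$. In every other case of Table~\ref{tab:det}, one of $N_1,N_2$ has a nonzero entry off the diagonal. The equality $y\,ux_j=y\,x_ju$ gives $CN_j=N_jC$, so it is enough to show that $C^2$ is diagonal.

The entries of $Cy=u^{-1}yu$ satisfy the defining relation of $A_y$. The coefficients of $y_1^2$ and $y_2^2$ in that relation give $(1-p)C_{11}C_{21}=(1-p)C_{12}C_{22}=0$. So for $p\ne1$ the invertible matrix $C$ is diagonal or antidiagonal. The value $p=1$ occurs only in $\mathbb D$ and $\mathbb Z$. There $C$ commutes with $N_1(0)=\pm h\sm{1}{0}{0}{-1}$, and is diagonal.

\emph{Conclusion.} Write $C^2=\kappa I$, so that $\kappa\in\mi$ if and only if $c\in\mi$. By \eqref{eq:C}, $y_1u^2y_1^{-1}=\kappa u^2$. If $B$ is PI, Lemma~\ref{lem:conj} gives $\kappa\in\mi$.

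Conversely, let $\kappa\in\mi$ and choose $r\ge1$ with $C^r=I$ and $p^r=1$. Then $u^r,v^r$ are central in $B$ by \eqref{eq:C}, and $y_1^r,y_2^r$ are central in $A_y$. As $u^r,v^r$ are coprime forms, $\kk[x_1^n,x_2^n]$ is a finite module over $\kk[u^r,v^r]$, and hence so is $A_x$. Also $A_y$ is finite over $\kk[y_1^r,y_2^r]$. Therefore $B=A_xA_y$ is a finite right module over the commutative subring $\kk[u^r,v^r,y_1^r,y_2^r]$, and it is PI by (c).
\end{proof}

\subsection{The split case}

We say that $B$ is \emph{split} if $M$ is diagonalizable over $\kk(t)$ and
\[
\Delta=\prod_{j=1}^2\bigl((\gamma_jt+\delta_j)T-(\alpha_jt+\beta_j)\bigr),\qquad
\Phi_j=\begin{pmatrix}\alpha_j&\beta_j\\ \gamma_j&\delta_j\end{pmatrix}\in\mathrm{GL}_2(\kk).
\]
The eigenvalues of $M$ are then the M\"obius functions $\varphi_j(t)=(\alpha_jt+\beta_j)/(\gamma_jt+\delta_j)$. Let $G\subseteq\mathrm{PGL}_2(\kk)$ be the group they generate, and let $\nu=\det(\Phi_1\Phi_2)$. Moving a scalar from one factor of $\Delta$ to the other changes neither $G$ nor $\nu$. Multiplying $\Delta$ by a scalar multiplies $\nu$ by its square.

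\begin{corollary}\label{cor:split}
A split algebra $B$ is PI if and only if $G$ is finite and $\nu\in\mi$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:nec} we may assume that $G$ is finite. By \eqref{eq:sym}, $M(qt)$ and $qM(t)$ have the same eigenvalues. So the map $t\mapsto qt$ normalizes $G$, and generates with it a finite group. Let $F\in\kk(t)$ be a nonconstant function fixed by this group. Then $F\in\kk(t^n)$ and $F(\varphi_j(t))=F(t)$. Since $M$ is diagonalizable, $F$ is an invariant.

It remains to compare its multiplier $c$ with $\nu$. The matrix $\Phi_j$ acts on polynomials of degree at most $m$, viewed as binary forms of degree $m$, by
\[
e\longmapsto e_j=(\gamma_jt+\delta_j)^m\,e(\varphi_j(t)).
\]
We have $a_j/b_j=a/b$, so $b_j=\varepsilon_jb$ with $\varepsilon_j\in\kk$, by \eqref{eq:coprime}. Since $\det N_1$ is the coefficient of $T^2$ in $\Delta$,
\[
(\det N_1)^m\det b(M)=b_1b_2=\varepsilon_1\varepsilon_2\,b^2 ,
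\]
and $c=\varepsilon_1\varepsilon_2$. Let $r=|G|$ and write $\Phi_j^r=\theta_jI$. Then $\varepsilon_j^r=\theta_j^m$ and $\theta_j^2=(\det\Phi_j)^r$. Hence $c^{2r}=\nu^{mr}$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\section{The seventeen split families}\label{sec:split}

In this section $f\ne0$ in $\mathbb M,\mathbb O,\mathbb P,\mathbb W$, as Proposition~\ref{prop:never} allows.

\begin{proposition}\label{prop:split}
Table~\ref{tab:main} is correct for $\mathbb B,\mathbb E,\mathbb F,\mathbb I,\mathbb J,\mathbb R,\mathbb S,\mathbb T,\mathbb U$, for $\mathbb K,\mathbb L$, and for $\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W,\mathbb Z$.
\end{proposition}

\begin{proof}
Table~\ref{tab:det} displays the factorization of $\Delta$. The two eigenvalues of $M$ are distinct except possibly in $\mathbb L$, where $M$ is scalar, and in $\mathbb N$, where $(1,1)$ and $(1,-1)$ are eigenvectors of both $N_1$ and $N_2$. So all these algebras are split, and we apply Corollary~\ref{cor:split}.

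\emph{The first nine families.} Every eigenvalue is one of
\[
\pm t,\qquad \pm\frac1t,\qquad \pm\frac it,\qquad \frac{1\mp t}{t\pm1},\qquad \frac{1\pm it}{t\pm i}.
\]
These maps permute the six points $0,\infty,\pm1,\pm i$, so $G$ is finite. Up to sign, $\nu$ is $h^4$ in $\mathbb B,\mathbb R$, it is $(2h^2)^2$ in $\mathbb E,\mathbb F,\mathbb I,\mathbb J$, and it is $(2h)^4$ in $\mathbb S,\mathbb T,\mathbb U$.

\emph{The families $\mathbb K$ and $\mathbb L$.} The eigenvalues are $\pm st$, respectively $t/f$, so $G$ is finite exactly when $f\in\mi$. Also $\nu=-fh^4$, respectively $f^2h^4$. The condition $q\in\mi$ comes from Corollary~\ref{cor:nec}.

\emph{The last six families.} Let $\Phi_\pm$ be the matrices of the two factors in Table~\ref{tab:det}. In $\mathbb M,\mathbb N,\mathbb O,\mathbb W$ they have trace zero, so they define involutions, and we put $\Psi=\Phi_+\Phi_-$. In $\mathbb P,\mathbb Z$ they define mutually inverse maps, and we put $\Psi=\Phi_+^2$. In both cases $G$ is finite exactly when $\Psi$ has finite order in $\mathrm{PGL}_2(\kk)$. The eigenvalues of $\Psi$ are $\lambda_+^2$ and $\lambda_-^2$, where
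\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
 & \Phi_\pm & \Psi & \lambda_\pm\\\hline
\mathbb M & \sm{\pm i}{f}{1}{\mp i} & \sm{1+f}{2if}{-2i}{1+f} & 1\pm s\\
\mathbb N & \sm{0}{f\pm g}{f\mp g}{0} & \sm{(f+g)^2}{0}{0}{(f-g)^2} & f\pm g\\
\mathbb O & \sm{\pm i}{1}{f}{\mp i} & \sm{1+f}{2i}{-2if}{1+f} & 1\pm s\\
\mathbb W & \sm{\mp1}{1}{f}{\pm1} & \sm{f-1}{-2}{2f}{f-1} & s\pm i\\
\mathbb P & \sm{1}{\pm1}{\pm f}{1} & \sm{1+f}{2}{2f}{1+f} & 1\pm s\\
\mathbb Z & \sm{1}{\pm is}{\pm is}{1} & \sm{1-f}{2is}{2is}{1-f} & i(s\pm i)
\end{array}
\]
The matrix $\Psi$ is diagonal in $\mathbb N$, and has distinct eigenvalues in the other rows because $s\ne0$. So $G$ is finite exactly when $\lambda_+/\lambda_-\in\mi$. Moreover $\nu=h^4\det\Psi=(h^2\lambda_+\lambda_-)^2$. The two conditions together say that $h\lambda_+$ and $h\lambda_-$ are roots of unity.
\end{proof}

\section{The families \texorpdfstring{$\mathbb C$, $\mathbb D$, $\mathbb G$, $\mathbb Q$ and $\mathbb V$}{C, D, G, Q and V}}\label{sec:five}

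In this section $p\ne\pm1$ in $\mathbb D$, again by Proposition~\ref{prop:never}.

\begin{proposition}\label{prop:five}
Table~\ref{tab:main} is correct for $\mathbb C,\mathbb D,\mathbb G,\mathbb Q,\mathbb V$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:crit} it suffices to find an invariant and its multiplier.

\emph{The families $\mathbb C,\mathbb Q,\mathbb V$.} With $\Delta$ as in Table~\ref{tab:det}, we have the identities
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\mathbb C:\quad & E(t)=(1-t^3)/t^2,\quad & -3t^2T^2\bigl(p^2E(T)-E(t)\bigr)=(t-p^2T)\,\Delta,\\
\mathbb Q: & E(t)=t^2-1, & E(T)+E(t)=\Delta,\\
\mathbb V: & E(t)=(1-t)/t^2, & t^2T^2\bigl(E(T)+E(t)\bigr)=\Delta .
\end{array}
\]
By Cayley--Hamilton, $E(M)=pE(t)I$ in $\mathbb C$, and $E(M)=-E(t)I$ in $\mathbb Q$ and $\mathbb V$. Here $n=3,2,1$, respectively, so $E^3$ is an invariant of $\mathbb C$, and $E^2$ is an invariant of $\mathbb Q$ and of $\mathbb V$. The pairs $(m,b)$ are $(9,t^6)$, $(4,1)$ and $(4,t^4)$. Since $\det M=\det N_2/\det N_1$, the multipliers are
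\[
\frac{(\det N_1)^3(\det N_2)^6}{t^{12}}=(-3h^2)^9,\qquad (\det N_1)^4=h^8,\qquad \frac{(\det N_2)^4}{t^8}=h^8 .
\]

\emph{The families $\mathbb D,\mathbb G$.} Corollary~\ref{cor:nec} gives the condition $p\in\mi$. The equation $\Delta=0$ has the form $(T-pt)(T-p^{-1}t)=\eta$ with $\eta\in\kk^\times$. Put $\alpha=-\eta/(p-p^{-1})^2$, and write $t=w+\alpha/w$ in a quadratic extension of $\kk(t)$. Substitution shows that the roots are
\[
pw+\frac{\alpha}{pw}\qquad\text{and}\qquad \frac wp+\frac{\alpha p}{w},
\]
which are distinct because $p^2\ne1$. Choose an even $m>0$ with $p^m=1$, and let $F$ be the Dickson polynomial of degree $m$ defined by $F(w+\alpha/w)=w^m+(\alpha/w)^m$. It takes the value $F(t)$ at both roots, so $F(M)=F(t)I$. Since $F$ is even and $n\le2$, it is an invariant. Here $b=1$, and the multiplier is $(\det N_1)^m=(\pm p^2h^2)^m=h^{2m}$.
\end{proof}

Corollary~\ref{cor:nec} and Propositions~\ref{prop:never}, \ref{prop:split} and~\ref{prop:five} cover all twenty-six families. This completes the proof of Theorem~\ref{thm:main}.

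\end{document}
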